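\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Point Identification of Dynamic Games\\ with Unknown Information Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the payoffs of a dynamic discrete game can be point identified even though players may receive arbitrary signals about their rivals' current shocks. Suppose that the game at each state has a potential and that play maximizes it, as it must when signals are finite and equilibrium is unique. Then the observed dependence among actions bounds the error in the Hotz--Miller inversion. If actions are independent given the state, the inversion is exact whatever the players know. For dynamic duopoly we find the sharp identified set to first order as dependence vanishes: it is an explicit intersection of elliptic cylinders. A convex program gives confidence sets that shrink at the optimal rate $n^{-1/4}$. Point identification fails if either the potential or the restriction on equilibrium selection is dropped.
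\end{abstract}

\section{Introduction}

This paper asks when the standard estimators of dynamic games remain valid if the analyst does not know what players know about one another. Let $\phi$ denote the observed conditional choice probabilities (CCPs), and let $\Theta(\phi,S)$ be the set of parameters that generate $\phi$ in a Markov perfect equilibrium under information structure $S$. Empirical work usually computes $\Theta(\phi,S^0)$, where $S^0$ lets each player see only her own payoff shock (Aguirregabiria and Mira, 2007; Bajari, Benkard, and Levin, 2007; Pakes, Ostrovsky, and Berry, 2007; Pesendorfer and Schmidt-Dengler, 2008). Hara, Ito, and Koh (2025), henceforth HIK, use Markov correlated equilibrium to characterize
\begin{equation}\label{eq:union}
\Theta^{\mathit{MCE}}(\phi)=\bigcup_{S}\Theta(\phi,S),
\end{equation}
where $S$ ranges over all ways of giving the players additional signals.

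The set \eqref{eq:union} can be large. In HIK's numerical example, a duopoly profit of $-1.2$ is located only within $[-3.16,-0.65]$ for two of the three equilibria. Computing the set requires a non-convex program at every point of a grid. HIK close with two open problems: to find a refinement that makes informationally robust analysis informative, and to make it tractable.

We address both problems without restricting the signals. We require that the game at each state, including continuation values, have a potential. This covers duopolies in which entry decisions are substitutes for both firms, or complements for both, and symmetric entry models with any number of firms. We also require that play maximize the expected potential. With finitely many signals, this holds whenever the game at each state has a unique equilibrium. There are four results.

First, the observed dependence among actions bounds the error in the Hotz--Miller inversion, uniformly over information structures (Theorem \ref{thm:main}). Consequently the refined identified set $\Theta^P$ satisfies
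\begin{equation}\label{eq:headline}
\Theta^P(\phi)\subseteq\Theta(\phi,S^0)\quad\text{whenever actions are independent given the state.}
\end{equation}
Under the usual rank condition the right side is a point (Theorem \ref{thm:point}). Conditional independence is a testable implication of the standard model. When it holds, the standard estimand is the true parameter, however wrong $S^0$ may be. No covariate with large support is needed.

The reason is simple. Each player can reproduce her own choice frequencies using only her own shock, and this is the most profitable way to match those frequencies to that shock. If all players do so, they lose only the dependence among their actions. When there is no dependence to lose, any use of signals lowers the potential.

Second, we determine what happens when actions are dependent. In a duopoly, a parameter belongs to the sharp identified set, to first order, exactly when an explicit quadratic form in its Hotz--Miller residuals is at most the absolute covariance of actions at each state (Theorem \ref{thm:sharp}). The width of the set is thus of the order of the square root of the covariance.

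Third, neither requirement can be dropped (Theorem \ref{thm:converse}). In binary-action games with connected and moderate interactions but no potential, the identified set contains a neighborhood of the truth, even with independent actions and a unique equilibrium at each state. The same happens in duopolies with a potential if selection is unrestricted, except possibly at knife-edge CCPs.

Fourth, one convex program bounds any linear function of the parameters (Theorem \ref{thm:convex}). In a duopoly with independent actions, the resulting confidence sets shrink at rate $n^{-1/4}$, and no uniformly valid procedure does better (Theorem \ref{thm:rate}).

\subsubsection*{Related Literature}

Informationally robust econometrics builds on the Bayes correlated equilibrium of Bergemann and Morris (2016). Magnolfi and Roncoroni (2023) obtain point identification in static games from excluded variables with large support, and HIK use the same idea in dynamic games. Koh (2023) proposes a refinement based on stability. Han, Kaido, and Magnolfi (2026) test whether players know at least a given baseline. Grieco (2014) estimates a parametric family of information structures.

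Dependence among actions is a familiar diagnostic. Under $S^0$, de Paula and Tang (2012) use it to detect multiple equilibria and to sign interaction effects. Navarro and Takahashi (2012) test the specification of players' information. Liu, Vuong, and Xu (2017) show that conditionally independent choices can be rationalized by \emph{some} payoffs under $S^0$. Our question is whether those payoffs are the true ones when $S^0$ is false, and we find that the answer turns on the potential.

The tools have known sources. Potential games are due to Monderer and Shapley (1996), and their Bayesian versions are team problems (Radner, 1962; Ui, 2009). Morris, Oyama, and Takahashi (2024) show that adversarial selection and uniqueness impose more than obedience in binary supermodular games. Fox and Lazzati (2017) use potential maximization for identification under complete information. We use the optimal transport interpretation of the Hotz--Miller inversion (Chiong, Galichon, and Shum, 2016), and our constructions adapt the persuasion argument of Kamenica and Gentzkow (2011). To our knowledge, \eqref{eq:headline}, its converse, and the shape of the sharp set are new for static games as well.

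Section \ref{sec:theory} develops the theory and Section \ref{sec:id} applies it to identification. Sections \ref{sec:est} and \ref{sec:inf} treat estimation and inference, and Section \ref{sec:con} concludes. Appendix \ref{sec:proofs} contains the proofs.

\section{Theory of Potential-Maximizing Equilibrium}\label{sec:theory}

\subsection{Setup}

There are $N\ge2$ players. Player $i$ has a finite action set $\mathcal A_i$ containing a reference action $0$, and $\mathcal A=\times_i\mathcal A_i$. The public state $x$ lies in a finite set $\mathcal X$ and moves according to $f(x'|a,x)$. The discount factor is $\delta\in[0,1)$. Player $i$'s flow payoff is $u_i(a,x)+\varepsilon_i(a_i)$, with the normalization $\varepsilon_i(0)=0$.

\begin{assumption}[Shocks]\label{as:shocks}
The vectors $\varepsilon_i$ are integrable, independent across players, i.i.d.\ over time, and independent of the current state. The coordinates of $\varepsilon_i$ other than $\varepsilon_i(0)$ have a bounded, continuous, strictly positive density $\psi_i$.
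\end{assumption}

We maintain this assumption throughout. An \emph{information structure} $S$ specifies, for each $x$, the distribution of a signal profile $\tau=(\tau_1,\dots,\tau_N)$ given the current shocks $\varepsilon$. Player $i$ observes $(x,\varepsilon_i,\tau_i)$ and then acts. Signals take values in standard Borel spaces. They may be correlated across players, and their distribution may vary freely with $x$. We call $S$ \emph{finite} if the signal sets are finite. Under $S^0$ there are no signals.

Given vectors $V_i\in\mathbb R^{\mathcal X}$, the \emph{reduced game} at $x$ is the static Bayesian game with payoffs $v_i(a,x)+\varepsilon_i(a_i)$, where
\begin{equation}\label{eq:reduced}
v_i(a,x)=u_i(a,x)+\delta\sum_{x'}f(x'|a,x)V_i(x').
\end{equation}
A Markov strategy profile induces CCPs $\phi_x\in\Delta(\mathcal A)$ and expected shocks $e_i(x)=\E[\varepsilon_i(a_i)|x]$. Its value function is the unique solution of
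\begin{equation}\label{eq:value}
V_i(x)=\phi_x\cdot v_i(\cdot,x)+e_i(x).
\end{equation}
By the one-shot deviation principle, the profile is a Markov perfect equilibrium (MPE) if and only if it is a Bayes Nash equilibrium of each reduced game built from its own value function (cf.\ HIK, Lemma 1). We identify strategies that agree almost surely, and we omit $x$ when it is fixed.

With binary actions we write $\varepsilon_i$ for $\varepsilon_i(1)$ and put $\Delta_i(a_{-i})=v_i(1,a_{-i})-v_i(0,a_{-i})$.

\subsection{Potential Maximization}

A reduced game \emph{has a potential} if there are weights $w_i>0$ and a function $\Phi:\mathcal A\to\mathbb R$ such that
\begin{equation}\label{eq:potential}
\Phi(a)-w_iv_i(a)\ \text{ does not depend on }a_i,\qquad i=1,\dots,N.
\end{equation}
The \emph{expected potential} of a strategy profile is
\[
U=\E\Big[\Phi(a)+\sum_iw_i\varepsilon_i(a_i)\Big].
\]
A change in player $i$'s strategy changes $U$ by $w_i$ times the change in her expected payoff.

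\begin{example}[Dynamic duopoly]\label{ex:duo}
With two firms and binary actions, $\Delta_i(a_j)=\alpha_i+\beta_ia_j$. The strategic effects $\beta_i$ include continuation values and may vary across firms and states. If they have a common sign $s\in\{-1,1\}$, a potential is
\[
w_i=1/|\beta_i|,\qquad \Phi(a)=w_1\alpha_1a_1+w_2\alpha_2a_2+s\,a_1a_2 .
\]
It is unique up to a positive scale and an additive constant.
\end{example}

\begin{example}[Symmetric oligopoly]
Suppose $\Delta_i(a_{-i})=k_i+\chi(\sum_{j\ne i}a_j)$. Then $w_i=1$ and $\Phi(a)=\sum_ik_ia_i+\sum_{0\le n<\sum_ia_i}\chi(n)$ give a potential. This form arises at every state of the usual symmetric entry and exit model, where $k_i$ is an entry cost or scrap value. It suffices that profits and a common value function depend on rivals only through their number.
\end{example}

\begin{definition}
An MPE is \emph{potential-maximizing} if, at each state, the reduced game has a potential and equilibrium play maximizes $U$ over all strategy profiles of that game. It is \emph{determinate} if each reduced game has exactly one Bayes Nash equilibrium.
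\end{definition}

Both notions hold continuation values fixed, so neither requires the dynamic game to have a unique MPE. In a $2\times2$ coordination game with complete information, potential maximization is risk dominance.

\begin{lemma}[Uniqueness implies potential maximization]\label{lem:unique}
Under a finite information structure, a determinate MPE whose reduced games have potentials is potential-maximizing.
\end{lemma}

Finiteness serves only to guarantee that $U$ attains its maximum.

\subsection{Informational Robustness of the Hotz--Miller Inversion}

Let $R_i(z)=\E\max_k\{z(k)+\varepsilon_i(k)\}$. For each interior $p\in\Delta(\mathcal A_i)$ there is a unique $z=z_i(p)$ with $z(0)=0$ such that $\argmax_k\{z(k)+\varepsilon_i(k)\}$ has distribution $p$ (Hotz and Miller, 1993; Norets and Takahashi, 2013). The expected shock under this rule is $H_i(p)=R_i(z_i(p))-p\cdot z_i(p)$.

Fix a state. Let $p_i$ be the marginals of $\phi$, and let $\phi^\otimes$ be their product. Equilibrium marginals are interior, because every action is dominant for some shocks. Define
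\begin{gather*}
\bar v_i(k)=\sum_{a_{-i}}v_i(k,a_{-i})\prod_{j\ne i}p_j(a_j),\\
L_i=H_i(p_i)-e_i,\qquad D_i=R_i(\bar v_i)-p_i\cdot\bar v_i-H_i(p_i).
\end{gather*}
Standard CCP methods rest on two equations. The equation $L_i=0$ recovers value functions from CCPs, and $D_i=0$ says that $p_i$ is the best response to rivals' CCPs. With logit shocks, $D_i$ is the Kullback--Leibler divergence of $p_i$ from that best response. Extra signals can break both equations.

\begin{theorem}[Dependence bounds the inversion error]\label{thm:main}
Consider a potential-maximizing MPE under any information structure. At every state, all $D_i$ and $L_i$ are nonnegative, and
\begin{equation}\label{eq:main}
w_iD_i+\sum_{j}w_jL_j\ \le\ (\phi-\phi^\otimes)\cdot\Phi,\qquad i=1,\dots,N.
\end{equation}
At a state where $\phi=\phi^\otimes$, each player almost surely chooses $\argmax_k\{\bar v_i(k)+\varepsilon_i(k)\}$.
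\end{theorem}

With two players the weights drop out.

\begin{corollary}\label{cor:two}
If $N=2$, a potential-maximizing MPE satisfies $D_i+L_i\le(\phi-\phi^\otimes)\cdot v_i$. With binary actions this reads
\begin{equation}\label{eq:cov}
0\le D_i+L_i\le\beta_i\Cov(a_1,a_2|x),
\end{equation}
and a nonzero covariance has the same sign as both strategic effects.
\end{corollary}

\section{Informationally Robust Identification}\label{sec:id}

\subsection{Setup}

\begin{assumption}[Econometric model]\label{as:model}
The payoffs $u_i^\theta$ are affine in $\theta\in\Theta$, where $\Theta\subset\mathbb R^d$ is compact and convex. The analyst knows $\delta$, $f$, and the shock distributions. The CCPs $\phi$ are identified and have interior marginals.
\end{assumption}

We maintain this assumption from now on. Each identified set below collects the $\theta$ for which some MPE of the stated kind generates $\phi$.
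\begin{center}
\begin{tabular}{lll}
\hline
Set & Information structure & Equilibrium\\
\hline
$\Theta^0$ & $S^0$ & any\\
$\Theta^{\mathit{MCE}}$ & any & any\\
$\Theta^P$ & any & potential-maximizing\\
$\Theta^D$ & any finite & determinate\\
$\Theta^{DP}$ & any finite & determinate, with a potential at each state\\
\hline
\end{tabular}
\end{center}
The second is HIK's set for continuous shocks when players know at least their own shocks. By Lemma \ref{lem:unique}, $\Theta^{DP}\subseteq\Theta^P$.

Let $V^{\mathit{HM}}(\theta,\phi)$ solve \eqref{eq:reduced}--\eqref{eq:value} with $H_i(p_i(x))$ in place of $e_i(x)$. Let $F_\phi$ be the state transition matrix induced by $\phi$. Any MPE that generates $\phi$ has
\begin{equation}\label{eq:VL}
V_i=V_i^{\mathit{HM}}-(I-\delta F_\phi)^{-1}L_i .
\end{equation}
The \emph{Hotz--Miller residual} is $r_i(x;\theta,\phi)=\bar v_i-\bar v_i(0)-z_i(p_i)$, computed at $V^{\mathit{HM}}$. It is affine in $\theta$. With binary actions we treat $r_i$, $z_i$, and $p_i$ as scalars. The \emph{rank condition} holds at $\phi$ if $\theta\mapsto r(\cdot\,;\theta,\phi)$ has an injective linear part. This is the usual condition for identification under $S^0$; see Pesendorfer and Schmidt-Dengler (2008) and Liu and Lin (2026).

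\subsection{Point Identification}

\begin{theorem}[Point identification under unknown information]\label{thm:point}
Suppose that actions are independent given each state. Then
\[
\Theta^{DP}(\phi)\subseteq\Theta^P(\phi)\subseteq\Theta^0(\phi)=\{\theta\in\Theta:r(\cdot\,;\theta,\phi)=0\}.
\]
If the data come from a potential-maximizing MPE at $\theta_0$ under some information structure, and the rank condition holds, then $\Theta^P(\phi)=\{\theta_0\}$.
\end{theorem}

HIK's numerical example has independent actions, and the standard model identifies its three free parameters. Theorem \ref{thm:point} therefore excludes every parameter other than the truth. Under finite signals, any other value needs either multiple equilibria in a reduced game or strategic effects whose signs disagree.

\subsection{Sharp Identified Set under Dependence}

We next study data near those of a standard model with binary actions. For $j\neq i$, let $B_{ij}$ be the length of the smallest interval containing $0$ and all values of $\Delta_i(1,a_{-ij})-\Delta_i(0,a_{-ij})$, where the first argument is $a_j$. Put $B_{ii}=0$ and $\bar\psi_j=\sup\psi_j$.

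\begin{assumption}[Benchmark]\label{as:bench}
Actions are binary. The CCPs $\phi^0$, with marginals $p_i^0$, come from an MPE under $S^0$ at an interior point $\theta_0$ of $\Theta$. In each of its reduced games $v^0$, the matrix $(B_{ij}\bar\psi_j)$ has spectral radius less than one.
\end{assumption}

The last requirement makes best responses a contraction under $S^0$. For a duopoly with logistic shocks it says $|\beta_1\beta_2|<16$.

In a duopoly, let $g_i=\psi_i(-z_i(p_i^0))$ be the density at firm $i$'s entry threshold. With all coefficients evaluated at the benchmark in state $x$, define
\[
Q_x(r_1,r_2)=\frac{g_1r_1^2/|\beta_1|+g_2r_2^2/|\beta_2|+2s\,g_1g_2r_1r_2}{2\,(1-g_1g_2\beta_1\beta_2)},
\]
and write $r(x;\theta,\phi^0)=\Gamma_x(\theta-\theta_0)$.

\begin{theorem}[Shape of the sharp identified set]\label{thm:sharp}
Let $N=2$. Suppose Assumption \ref{as:bench} holds with $\beta_1\beta_2>0$ at every state, and the rank condition holds at $\phi^0$. Let $\phi^t=\phi^0+O(t)$ as $t\downarrow0$, with
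\[
s(x)\Cov_{\phi^t}(a_1,a_2|x)/t\to c(x)>0\quad\text{for every }x.
\]
Then $t^{-1/2}(\Theta^P(\phi^t)-\theta_0)$ and $t^{-1/2}(\Theta^{DP}(\phi^t)-\theta_0)$ both converge in Hausdorff distance to the compact convex set
\[
\mathcal E=\{\xi\in\mathbb R^d:\ Q_x(\Gamma_x\xi)\le c(x)\ \text{for all }x\}.
\]
\end{theorem}

To first order, the union over all information structures thus reduces to one inequality per state:
\[
Q_x\big(r(x;\theta,\phi)\big)\le|\Cov(a_1,a_2|x)|.
\]
The square arises as follows. To move a firm's threshold by $r$, a mass of order $r$ of its types must have their beliefs moved by order $r$. This leaves a covariance of order $r^2$ in the data. The proof attains the bound with binary signals and a unique equilibrium in every reduced game.

\subsection{Necessity of the Assumptions}

Say that $i$ \emph{influences} $j$ if $\Delta_j$ depends on $a_i$. A reduced game is \emph{connected} if the resulting directed graph is strongly connected.

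\begin{theorem}[Failure of point identification]\label{thm:converse}
Suppose Assumption \ref{as:bench} holds.
\begin{enumerate}
\item[(a)] If every benchmark reduced game is connected and has no potential, then $\Theta^D(\phi^0)$ contains a neighborhood of $\theta_0$.
\item[(b)] Let $N=2$. Suppose that at every state either $\beta_1,\beta_2>0$ and $p_1^0+p_2^0\ne1$, or $\beta_1,\beta_2<0$ and $p_1^0\ne p_2^0$. Then $\Theta^{\mathit{MCE}}(\phi^0)$ contains a neighborhood of $\theta_0$, even if all reduced games are required to have potentials.
\end{enumerate}
\end{theorem}

Without a potential, the dependence created by one player's information can cancel that created by another's. Part (a) covers duopolies with strategic effects of opposite signs. It also covers three firms with nonzero pairwise effects satisfying $\beta_{12}\beta_{23}\beta_{31}\ne\beta_{21}\beta_{32}\beta_{13}$. Part (b) and Theorem \ref{thm:point} together show that, in the duopolies of part (b), unknown information causes partial identification only in combination with unrestricted equilibrium selection.

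\section{Estimation}\label{sec:est}

Theorem \ref{thm:main} gives bounds for any amount of dependence. For two players, let $\Theta^C(\phi)$ be the set of $\theta\in\Theta$ for which some $V$ satisfies
\begin{equation}\label{eq:program}
R_i(\bar v_i(\cdot,x))\ \le\ V_i(x)\ \le\ \phi_x\cdot v_i(\cdot,x)+H_i(p_i(x))\qquad\text{for all }i,x,
\end{equation}
with $v$ given by \eqref{eq:reduced}. For more players, suppose that the weights are known, as in symmetric oligopoly, and restrict $\Theta^P$ to those weights. Let $\Theta^C(\phi)$ be the set of $\theta\in\Theta$ for which some $(V,\Phi)$ satisfies \eqref{eq:potential}, \eqref{eq:main}, and $L\ge0$ at every state, with $e$ defined by \eqref{eq:value}.

\begin{theorem}[Convex outer set]\label{thm:convex}
In both cases the constraints are jointly convex in $\theta$ and the auxiliary variables, and $\Theta^P(\phi)\subseteq\Theta^C(\phi)$. If actions are independent given each state, then $\Theta^C(\phi)\subseteq\Theta^0(\phi)$.
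\end{theorem}

With two players, a bound on a linear function of $\theta$ is a convex program in $d+2|\mathcal X|$ variables. It needs no decision rule, no discretization of shocks, and no grid. With logit shocks, $R_i$ is the log-sum-exp function and $H_i$ is Shannon entropy.

\section{Inference}\label{sec:inf}

Suppose that $n$ independent markets are observed for $T$ periods, with $T$ fixed. Initial states are drawn from a fixed distribution with full support. Let $\mathcal C_n$ be a confidence region for $\phi$ with asymptotic coverage at least $1-\alpha$, all of whose points lie within $O_p(n^{-1/2})$ of $\phi$. Following Horowitz and Lee (2023) and HIK, put
\[
\widehat\Theta_n=\bigcup_{\phi'\in\mathcal C_n}\Theta^C(\phi').
\]

\begin{theorem}[Optimal rate]\label{thm:rate}
The set $\widehat\Theta_n$ contains $\Theta^P(\phi)$ with asymptotic probability at least $1-\alpha$. If $(\theta_0,\phi^0)$ is as in Theorem \ref{thm:sharp}, then:
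\begin{enumerate}
\item[(a)] Under $\phi^0$, $\ \sup_{\theta\in\widehat\Theta_n}\|\theta-\theta_0\|=O_p(n^{-1/4})$.
\item[(b)] Let $\widetilde\Theta_n$ be any confidence set with asymptotic coverage at least $1-\alpha$ uniformly over pairs $(\theta,\phi)$ with $\theta\in\Theta^{DP}(\phi)$. For every $\eta>0$ there is $k>0$ such that
\[
\liminf_n\ \Pr\nolimits_{\phi^0}\big(\operatorname{diam}\widetilde\Theta_n\ge kn^{-1/4}\big)\ge1-2\alpha-\eta .
\]
\end{enumerate}
\end{theorem}

An analyst who maintains conditional independence may keep the standard estimator and its standard errors. One who only fails to reject it must allow for covariances of order $n^{-1/2}$, and hence for parameter errors of order $n^{-1/4}$.

\section{Conclusion}\label{sec:con}

In a potential-maximizing equilibrium, players cannot use information about their rivals without making their actions dependent. This fact yields point identification under conditional independence, convex bounds in general, and a first-order formula for the sharp set in duopoly.

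The results have limits. Like HIK, we allow only signals about current shocks. As in their application, shocks are independent across players; an omitted common shock could offset the dependence that information creates. The potential restricts equilibrium continuation values as well as flow payoffs. Theorem \ref{thm:sharp} is local, and we do not claim that $\Theta^C$ is sharp. Finally, information that goes unused in the data may matter after a policy change, so robust counterfactuals still call for HIK's bounds, evaluated at the parameters identified here.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:unique}}

Fix a state. A strategy of player $i$ is a finite collection of functions $\sigma_i(k|\cdot,\tau_i)$ of $\varepsilon_i$. Her strategies form a weak$^*$ compact subset of a finite product of $L^\infty$ spaces. If $\pi$ is the signal distribution, then
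\[
U=\sum_{a,\tau}\E\Big[\pi(\tau|\varepsilon)\Big(\Phi(a)+\sum_jw_j\varepsilon_j(a_j)\Big)\prod_i\sigma_i(a_i|\varepsilon_i,\tau_i)\Big].
\]
The factor multiplying $\prod_i\sigma_i$ is integrable under a product measure. It is therefore an $L^1$ limit of finite sums of products $\prod_ih_i(\varepsilon_i)$. For each such product the expectation factors and is jointly weak$^*$ continuous. Hence $U$ is a uniform limit of continuous functions, as in Milgrom and Weber (1985), and attains its maximum. By \eqref{eq:potential}, a maximizer is an equilibrium, so it is the unique one. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Fix a state and let $a$ be the random equilibrium action profile. Write $z_j=z_j(p_j)$ and define
\[
a_j^*=\argmax_k\{z_j(k)+\varepsilon_j(k)\},\qquad a_j^\circ=\argmax_k\{\bar v_j(k)+\varepsilon_j(k)\}.
\]
Both maximizers are almost surely unique. Since $a_j$ and $a_j^*$ both have distribution $p_j$,
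\begin{align*}
L_j&=\E\big[\max_k\{z_j(k)+\varepsilon_j(k)\}-z_j(a_j)-\varepsilon_j(a_j)\big],\\
D_j&=\E\big[\max_k\{\bar v_j(k)+\varepsilon_j(k)\}-\bar v_j(a_j^*)-\varepsilon_j(a_j^*)\big].
\end{align*}
Thus $L_j\ge0$, with equality only if $a_j=a_j^*$ almost surely. Likewise $D_j\ge0$, with equality only if $a_j^*=a_j^\circ$ almost surely.

The profiles $a^*$ and $(a_i^\circ,a_{-i}^*)$ are feasible under every information structure. Since shocks are independent,
\[
U(a^*)=\phi^\otimes\cdot\Phi+\sum_jw_jH_j(p_j),\qquad U(a_i^\circ,a_{-i}^*)=U(a^*)+w_iD_i .
\]
Also $U(a)=\phi\cdot\Phi+\sum_jw_j(H_j(p_j)-L_j)$. The inequality $U(a)\ge U(a_i^\circ,a_{-i}^*)$ is \eqref{eq:main}. If $\phi=\phi^\otimes$, all $L_j$ and $D_j$ vanish, so $a=a^*=a^\circ$ almost surely. \qed

\subsection{Proof of Corollary \ref{cor:two}}

The function $\Phi-w_iv_i$ depends only on $a_j$, which has the same distribution under $\phi$ and $\phi^\otimes$. Hence $(\phi-\phi^\otimes)\cdot\Phi=w_i(\phi-\phi^\otimes)\cdot v_i$. Drop $w_jL_j\ge0$ from \eqref{eq:main} and divide by $w_i$.

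With binary actions, $(\phi-\phi^\otimes)\cdot v_i=\beta_i\Cov(a_1,a_2)$. If some $\beta_i=0$, the right side of \eqref{eq:main} vanishes, so $a=a^*$ and the covariance is zero. A nonzero covariance therefore implies $\beta_i\neq0$, and \eqref{eq:cov} gives its sign. \qed

\subsection{Proof of Theorem \ref{thm:point}}

Under $S^0$, a best response maximizes $\bar v_i+\varepsilon_i$. An MPE generating $\phi$ must therefore be the profile $a^*$. This profile generates $\phi^\otimes=\phi$, has value function $V^{\mathit{HM}}$, and is an equilibrium exactly when $r=0$. This proves the stated equality.

If $\theta\in\Theta^P(\phi)$, Theorem \ref{thm:main} gives $L=0$ and $D=0$. By \eqref{eq:VL}, $V=V^{\mathit{HM}}$. Since $D=0$, the maximizer of $\bar v_i+\varepsilon_i$ has distribution $p_i$, and uniqueness of the inversion gives $r=0$. Under the rank condition this equation has at most one solution. \qed

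\subsection{Two Auxiliary Lemmas}

Fix a state under Assumption \ref{as:bench}. The spectral condition gives numbers $\omega_i>0$ and $\gamma\in(0,1)$ such that, for all $v$ near $v^0$,
\begin{equation}\label{eq:contract}
\sum_jB_{ij}\bar\psi_j\omega_j\le\gamma\omega_i .
\end{equation}
Under $S^0$, best responses take the form $1\{z_i+\varepsilon_i>0\}$. By \eqref{eq:contract}, the best-response map on $z$ is a contraction in the norm $\max_i|z_i|/\omega_i$. It has a unique fixed point $z^v$, which is Lipschitz in $v$. Put
\[
y_i=z_i^v+\varepsilon_i,\qquad b_i=1\{y_i>0\},
\]
and let $\phi^v$ be the distribution of $b$, with marginals $p_i^v$. Note that $z_i^v=\E\Delta_i(b_{-i})$.

The first lemma shows how to change some players' actions without triggering any response from the others.

\begin{lemma}[Persuasion without feedback]\label{lem:flip}
Fix $h>0$. Let the signals be $\tau_i\in\{0,1\}$, with $\tau_i=1$ only if
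\[
|y_i|\le h\omega_i\quad\text{and}\quad|y_j|>h\omega_j\ \text{ for all }j\ne i.
\]
Suppose that, given $\varepsilon_i$ and $\tau_i=1$, the action $1-b_i$ is almost surely a strict best response to $b_{-i}$. Then the reduced game has a unique equilibrium. In it, $a_i=b_i$ if $\tau_i=0$ and $a_i=1-b_i$ if $\tau_i=1$.
\end{lemma}

\begin{proof}
We first record an estimate. Suppose that, conditional on $\varepsilon_i$, each rival $j$ plays $b_j$ whenever $|y_j|>\nu\omega_j$. Then
\begin{equation}\label{eq:estimate}
\big|\E[\Delta_i(a_{-i})|\varepsilon_i]-z_i^v\big|\le\gamma\nu\omega_i .
\end{equation}
To see this, replace $b_j$ by $a_j$ one rival at a time. By independence of the shocks, the events $a_j-b_j=1$ and $a_j-b_j=-1$ each have conditional probability at most $\bar\psi_j\nu\omega_j$. The $j$th replacement therefore moves the expectation by at most $B_{ij}\bar\psi_j\nu\omega_j$. Now apply \eqref{eq:contract}.

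Take any equilibrium. Let $\nu\ge0$ be the least number such that, almost surely, every player with $|y_i|>\nu\omega_i$ acts as prescribed. It is finite because $b_i$ is dominant when $|y_i|$ is large.

Suppose $\nu>h$. Rivals with $|y_j|>\nu\omega_j$ then play $b_j$. A player with $|y_i|>\max\{\gamma\nu,h\}\omega_i$ always receives $\tau_i=0$, and by \eqref{eq:estimate} she strictly prefers $b_i$. This contradicts the minimality of $\nu$. Hence $\nu\le h$.

It follows that a player with $\tau_i=1$ faces $b_{-i}$ and chooses $1-b_i$. A player with $|y_i|\le h\omega_i$ knows that all rivals have signal $0$, so \eqref{eq:estimate} applies to her. If also $|y_i|>\gamma\nu\omega_i$, her expected gain from $b_i$ over $1-b_i$, conditional on $\varepsilon_i$ alone, is positive. The event $\tau_i=1$ contributes a nonpositive amount to this gain. The gain is therefore positive given $\tau_i=0$, and she acts as prescribed. Thus $\nu\le\gamma\nu$, and $\nu=0$.

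Conversely, suppose rivals follow the prescription. A player with $|y_i|>h\omega_i$ prefers $b_i$ by \eqref{eq:estimate} with $\nu=h$. The preceding paragraph with $\nu=0$ covers all other types. So the prescription is an equilibrium.
\end{proof}

For any strategy profile, put $m_i=\Pr(a_i=1)-p_i^v$ and $\ell_i=\E[|y_i|1\{a_i\ne b_i\}]$. Since $\varepsilon_i=y_i-z_i^v$, we have $e_i=H_i(p_i^v)-z_i^vm_i-\ell_i$. Differentiation gives $H_i'=-z_i$ and $H_i''=-1/\psi_i(-z_i)<0$. Hence
\begin{equation}\label{eq:loss}
0\le L_i=H_i(p_i^v+m_i)-H_i(p_i^v)+z_i^vm_i+\ell_i\le\ell_i,
\end{equation}
where the first inequality follows as in the proof of Theorem \ref{thm:main}.

The second lemma turns static constructions into an MPE.

\begin{lemma}[Consistent continuation values]\label{lem:fix}
Fix $\theta$, $\phi$, and $\bar L\ge0$. For $L\in[0,\bar L]^{N|\mathcal X|}$, let $v[L]$ be the reduced games given by \eqref{eq:reduced} and \eqref{eq:VL}. Suppose that for each $L$ and $x$ we can choose an information structure and an equilibrium of $v[L](\cdot,x)$ with action distribution $\phi_x$. Suppose that its losses $L_i'(x)=H_i(p_i(x))-e_i(x)$ lie in $[0,\bar L]$ and are continuous in $L$. Then, for some $L$, the chosen equilibria form an MPE that generates $\phi$.
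\end{lemma}

\begin{proof}
Brouwer's theorem gives $L$ with $L'=L$. The vector $V$ in \eqref{eq:VL} then solves \eqref{eq:value}, so it is the value function of the chosen profile.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

At each state define, using benchmark values,
\[
M=\begin{pmatrix}w_1/g_1&-s\\-s&w_2/g_2\end{pmatrix},\qquad W=\operatorname{diag}(w_1,w_2).
\]
The matrix $M$ is positive definite because $g_1g_2\beta_1\beta_2<1$. Direct inversion gives $Q_x(r)=\tfrac12r^\top WM^{-1}Wr$. With the rank condition, this shows that $\mathcal E$ is compact and convex. Below, $p$ denotes the marginals of $\phi^t$. For a reduced game $v$, put $\tilde r_i=\alpha_i+\beta_ip_j-z_i(p_i)$.

\medskip\noindent\emph{Step 1: Localization.}
Let $\theta\in\Theta^P(\phi^t)$, with equilibrium reduced games $v$. Value functions are uniformly bounded, because $\Theta$ is compact and $|e_i|\le\E|\varepsilon_i|$. Hence \eqref{eq:cov} gives $D_i,L_i=O(t)$.

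The second derivative of $z\mapsto\E\max\{0,z+\varepsilon_i\}$ is $\psi_i(-z)$, which is bounded away from zero on bounded sets. So $D_i$ is at least a positive constant times $\tilde r_i^2$, and $\tilde r=O(\sqrt t)$. By \eqref{eq:VL} and the smoothness of $r$ in $\phi$,
\begin{equation}\label{eq:linear}
\tilde r(x)=r(x;\theta,\phi^t)+O(t)=\Gamma_x(\theta-\theta_0)+O(t).
\end{equation}
The rank condition gives $\theta-\theta_0=O(\sqrt t)$, and thus $v-v^0=O(\sqrt t)$. All bounds are uniform in $\theta$.

\medskip\noindent\emph{Step 2: Outer bound.}
For small $t$ the potential of $v$ is that of Example \ref{ex:duo}. Threshold strategies that ignore signals and have marginals $p'$ yield expected potential
\[
J(p')=\sum_i\frac{\alpha_ip_i'+H_i(p_i')}{|\beta_i|}+s\,p_1'p_2' .
\]
Since $L\ge0$, the equilibrium yields at most $J(p)+s\Cov(a_1,a_2)$. The gradient of $J$ at $p$ is $(\tilde r_i/|\beta_i|)_i=W\tilde r+o(\sqrt t)$. Its Hessian tends to $-M$ as $(v,p')\to(v^0,p^0)$. Potential maximization and a Taylor expansion give
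\[
s\Cov(a_1,a_2)\ \ge\ J(p+M^{-1}W\tilde r)-J(p)\ =\ Q_x(\tilde r)+o(t).
\]
By \eqref{eq:linear}, every limit point of $(\theta-\theta_0)/\sqrt t$ lies in $\mathcal E$.

\medskip\noindent\emph{Step 3: The target for the inner bound.}
Fix $\xi$ with $Q_x(\Gamma_x\xi)<c(x)$ for all $x$, and let $\theta=\theta_0+\sqrt t\,\xi$. We apply Lemma \ref{lem:fix} to $\phi^t$ with $\bar L=C_0t$, where $C_0$ is chosen below. All estimates are uniform in $L$.

Fix a state and let $v=v[L]$. Then $v-v^0=O(\sqrt t)$ and \eqref{eq:linear} holds. A distribution on $\{0,1\}^2$ is determined by its marginals and by $\E[(a_1-p_1^v)(a_2-p_2^v)]$. We must therefore match
\[
m=p-p^v\qquad\text{and}\qquad K=\Cov_{\phi^t}(a_1,a_2)+m_1m_2 .
\]
We have $m=O(\sqrt t)$. Since $z_i(p_i^v)=\alpha_i+\beta_ip_j^v$,
\[
\tilde r_i=\beta_im_j-m_i/g_i+o(\sqrt t),\qquad\text{that is,}\qquad W\tilde r=-Mm+o(\sqrt t).
\]
It follows that $m/\sqrt t\to-M^{-1}W\Gamma_x\xi$ and
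\begin{equation}\label{eq:slack}
sK-\sum_i\frac{w_im_i^2}{2g_i}=s\Cov_{\phi^t}(a_1,a_2)-\tfrac12m^\top Mm=t\,[c(x)-Q_x(\Gamma_x\xi)]+o(t).
\end{equation}
The limit of $K/t$ does not depend on $C_0$. We can thus fix $C_0$ so that $|\beta_iK|\le C_0t$ at every state for small $t$.

\medskip\noindent\emph{Step 4: The signals.}
Fix a small $\kappa>0$. Choose $h>0$ such that, for all $v$ near $v^0$,
\[
\Pr(b_j=k,\ |y_j|>h\omega_j)\ge(1-\kappa/2)\Pr(b_j=k),\qquad j=1,2,\quad k=0,1.
\]
For $y_i$ in a band $(-h_i^-,h_i^+)$, send $\tau_i=1$ with probability $1-\kappa$. Send it only when $|y_j|>h\omega_j$, and in such a way that
\[
\Pr(b_j=1\mid y_i,\tau_i=1)=p_j^v-(1+\kappa)\,y_i/\beta_i .
\]
Outside the band send $\tau_i=0$. By the choice of $h$, this is feasible whenever $0\le h_i^\pm\le h_0$, for some $h_0\in(0,h\min_i\omega_i]$ independent of $t$.

Given $\tau_i=1$, the gain from action $1$ against $b_j$ is $y_i-(1+\kappa)y_i=-\kappa y_i$. So $1-b_i$ is strictly best, and Lemma \ref{lem:flip} gives a unique equilibrium. At most one firm switches at a time. Therefore
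\begin{align*}
\Pr(a_i=1)-p_i^v&=(1-\kappa)\big[\Pr(-h_i^-<y_i<0)-\Pr(0<y_i<h_i^+)\big],\\
\ell_i&=(1-\kappa)\,\E\big[|y_i|1\{-h_i^-<y_i<h_i^+\}\big],\\
\E[(a_1-p_1^v)(a_2-p_2^v)]&=(1+\kappa)(\ell_1/\beta_1+\ell_2/\beta_2).
\end{align*}

A one-sided band matches $m_i$. The resulting value of $\ell_i$ is continuous in $v$ and equals
\[
\underline\ell_i=\frac{m_i^2}{2(1-\kappa)g_i}+o(t).
\]
Widening the band on both sides while holding $m_i$ fixed raises $\ell_i$ continuously, up to a level bounded away from zero as $t\to0$. By \eqref{eq:slack}, if $\kappa$ is small enough, then
\[
Z=\frac{sK}{1+\kappa}-\sum_i\frac{\underline\ell_i}{|\beta_i|}
\]
is positive and $O(t)$ for small $t$. Choose the bands so that $\ell_i=\underline\ell_i+|\beta_i|Z/2$. The equilibrium then matches $m$ and $K$, so its action distribution is $\phi_x^t$.

By \eqref{eq:loss}, its losses are continuous in $L$ and satisfy $0\le L_i'\le\ell_i\le|\beta_iK|\le\bar L$. Lemma \ref{lem:fix} gives a determinate MPE. Its reduced games have $\beta_1\beta_2>0$, so $\theta\in\Theta^{DP}(\phi^t)$ for small $t$.

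The points $\xi$ used in Step 3 are dense in the compact set $\mathcal E$. Together with Steps 1 and 2 and the inclusion $\Theta^{DP}\subseteq\Theta^P$, this proves both limits. \qed

\subsection{Proof of Theorem \ref{thm:converse}}

We find directions in which signals can move the CCPs, and show that they positively span the space $\mathcal Z=\{d\in\mathbb R^{\mathcal A}:\sum_ad(a)=0\}$. Fix a state. In the benchmark game, put $\tilde\Delta_i=\Delta_i-p_{-i}^0\cdot\Delta_i$, where $p_{-i}^0$ is the distribution of rivals' actions. Let $\mathbf 1_a$ denote the unit vector at $a$.

\medskip\noindent\emph{Step 1: Directions.}
For each $i$, each $\sigma\in\{-1,1\}$, and each $q\in\Delta(\mathcal A_{-i})$ with $\sigma q\cdot\tilde\Delta_i>0$, define the \emph{individual direction}
\[
d=\sigma\sum_{a_{-i}}q(a_{-i})\big(\mathbf 1_{(1,a_{-i})}-\mathbf 1_{(0,a_{-i})}\big).
\]
Take $\eta>0$ small, then $v$ near $v^0$ and $\mu\ge0$ small. On the event $\eta\le-\sigma y_i\le2\eta$, send $\tau_i=1$ with a probability that is constant in $y_i$ and gives the signal total probability $\mu$. Send it only when $|y_j|>\omega_j$ for all $j\neq i$, and so that $b_{-i}$ has conditional distribution $q$. Full support of the shocks makes this feasible. Since $\sigma q\cdot\tilde\Delta_i>2\eta$, switching is strictly optimal. Lemma \ref{lem:flip} with $h=1$ gives a unique equilibrium, with
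\begin{equation}\label{eq:dir}
\text{action distribution }\phi^v+\mu d\qquad\text{and}\qquad \ell_j\le2\eta\mu\ \text{ for all }j.
\end{equation}

For part (b) we add the \emph{joint directions} $d=\mathbf 1_{(1-\hat a_1,1-\hat a_2)}-\mathbf 1_{\hat a}$. Here $\hat a\in\{(0,0),(1,1)\}$ if $s=1$, and $\hat a\in\{(1,0),(0,1)\}$ if $s=-1$. On the event $\{b=\hat a,\ \eta\le|y_1|,|y_2|\le2\eta\}$, send a public signal with constant conditional probability and total probability $\mu$. Both firms switch after the signal and otherwise play $b$.

After the signal, the rival's action moves firm $i$'s incentive toward switching by at least $|\beta_i|\min\{p_j^v,1-p_j^v\}$, which exceeds $2\eta$. Without the signal, only types with $|y_i|\ge\eta$ revise their beliefs, and they do so by $O(\mu)$. For small $\mu$ this is an equilibrium, and it satisfies \eqref{eq:dir}. In both constructions $\ell$ is continuous in $(v,\mu)$.

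\medskip\noindent\emph{Step 2: The directions positively span $\mathcal Z$.}
If they do not, separation gives a nonconstant $\Lambda:\mathcal A\to\mathbb R$ with $\Lambda\cdot d\ge0$ for every direction. Put $\Lambda_i=\Lambda(1,\cdot)-\Lambda(0,\cdot)$, with the difference taken in $a_i$. For every positive vector $q$ and both signs $\sigma$,
\[
\sigma q\cdot\tilde\Delta_i>0\quad\Longrightarrow\quad\sigma q\cdot\Lambda_i\ge0 .
\]
The vector $p_{-i}^0$ is positive and orthogonal to $\tilde\Delta_i\ne0$. Taking $q=p_{-i}^0\pm\zeta\tilde\Delta_i$ with $\zeta\downarrow0$ gives $p_{-i}^0\cdot\Lambda_i=0$. Taking $q=p_{-i}^0+\zeta q'$ then shows that $q'\cdot\tilde\Delta_i>0$ implies $q'\cdot\Lambda_i\ge0$ for every vector $q'$. Hence
\[
\Lambda_i=\lambda_i\tilde\Delta_i\quad\text{for some }\lambda_i\ge0 .
\]

In case (a), suppose $\lambda_i=0$. Then $\Lambda$ does not depend on $a_i$, so $\lambda_j=0$ for every $j$ influenced by $i$. By connectedness all the $\lambda_j$ vanish and $\Lambda$ is constant, a contradiction. So all $\lambda_i$ are positive. But then $\Lambda(a)+\sum_i\lambda_i(p_{-i}^0\cdot\Delta_i)a_i$ is a potential with weights $\lambda_i$, again a contradiction.

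In case (b), the equations $\Lambda_i=\lambda_i\beta_i(a_j-p_j^0)$ give $\Lambda=k(a_1-p_1^0)(a_2-p_2^0)$ up to a constant. The two joint directions are opposite vectors, so $\Lambda$ is orthogonal to them. This means $k(1-p_1^0-p_2^0)=0$ if $s=1$, and $k(p_1^0-p_2^0)=0$ if $s=-1$. Thus $k=0$, a contradiction.

\medskip\noindent\emph{Step 3: Matching $\phi^0$.}
Write each element of a basis of $\mathcal Z$, and its negative, as a nonnegative combination of directions. This uses finitely many directions $d_1,\dots,d_{\bar k}$. Splitting coordinates into positive and negative parts gives continuous functions $\mu_k\ge0$ on $\mathcal Z$ with
\[
d=\sum_k\mu_k(d)\,d_k,\qquad \sum_k\mu_k(d)\le C\|d\| .
\]
Publicly draw $k$ uniformly, and apply the construction for $d_k$ with $\mu=\bar k\,\mu_k(\phi_x^0-\phi^v)$. The resulting information structure is finite and has an equilibrium with action distribution $\phi_x^0$. In case (a) this equilibrium is unique. By \eqref{eq:loss}, \eqref{eq:dir}, and the Lipschitz property of $\phi^v$, its losses are continuous in $v$ and at most $C'\eta\|v-v^0\|$. The constant $C'$ does not depend on $\eta$.

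Apply Lemma \ref{lem:fix} with $\bar L=\|\theta-\theta_0\|$. We have $\|v[L]-v^0\|\le C''\bar L$ for a constant $C''$. Choose $\eta$ small enough for Step 1 and so that $C'C''\eta\le1$ at every state. Then, for every $\theta$ close enough to $\theta_0$, all the constructions are feasible and $L'\le\bar L$. The lemma gives the required MPE. In case (b) its reduced games still satisfy $\beta_1\beta_2>0$. \qed

\subsection{Proof of Theorem \ref{thm:convex}}

The quantities $v$, $\bar v$, $e$, and $L$ are affine in $(\theta,V)$, and $R_i$ is convex. Condition \eqref{eq:potential} with known weights is linear, as is the right side of \eqref{eq:main}. The constraints are therefore convex.

With two players, the right inequality in \eqref{eq:program} says $L_i\ge0$. Since
\[
D_i+L_i=R_i(\bar v_i)-V_i(x)+(\phi-\phi^\otimes)\cdot v_i,
\]
the left inequality is that of Corollary \ref{cor:two}. The inclusion $\Theta^P\subseteq\Theta^C$ thus follows from Corollary \ref{cor:two} or Theorem \ref{thm:main}. If $\phi=\phi^\otimes$, the constraints force $L=D=0$, and $r=0$ follows as in the proof of Theorem \ref{thm:point}. \qed

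\subsection{Proof of Theorem \ref{thm:rate}}

Coverage holds on the event $\phi\in\mathcal C_n$, by Theorem \ref{thm:convex}.

(a) As functions of $V_i$, the outer terms of \eqref{eq:program} are monotone contractions. Any solution lies between their fixed points and is therefore uniformly bounded. Step 1 of the proof of Theorem \ref{thm:sharp} uses only this boundedness, $L\geq0$, \eqref{eq:cov}, \eqref{eq:VL}, and the rank condition. It gives $\|\theta-\theta_0\|\le C\|\phi'-\phi^0\|^{1/2}$ for all $\phi'$ near $\phi^0$ and all $\theta\in\Theta^C(\phi')$. The claim follows.

(b) Let $\phi^t$ have the marginals of $\phi^0$ and covariance $s(x)t$ at each state. Fix $\xi\ne0$ with $Q_x(\Gamma_x\xi)<1$ for all $x$. Steps 3 and 4 of the proof of Theorem \ref{thm:sharp} show that $\theta^t=\theta_0+\sqrt t\,\xi$ lies in $\Theta^{DP}(\phi^t)$ for small $t$. Also $\theta_0\in\Theta^{DP}(\phi^0)$ by \eqref{eq:contract}.

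Take $t=\zeta/\sqrt n$. Since $\phi^0$ has full support, the Kullback--Leibler divergence between the two sampling distributions is at most $CnTt^2=CT\zeta^2$. By Pinsker's inequality, their total variation distance is at most $\eta$ when $\zeta$ is small. Under $\phi^0$, the set $\widetilde\Theta_n$ then contains both $\theta_0$ and $\theta^t$ with asymptotic probability at least $1-2\alpha-\eta$. These points are at distance $\sqrt\zeta\,\|\xi\|\,n^{-1/4}$. \qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aguirregabiria, V., and P. Mira (2007). Sequential estimation of dynamic discrete games. \emph{Econometrica} 75.
\item Bajari, P., C. L. Benkard, and J. Levin (2007). Estimating dynamic models of imperfect competition. \emph{Econometrica} 75.
\item Bergemann, D., and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics} 11.
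\item Chiong, K. X., A. Galichon, and M. Shum (2016). Duality in dynamic discrete-choice models. \emph{Quantitative Economics} 7.
\item de Paula, \'A., and X. Tang (2012). Inference of signs of interaction effects in simultaneous games with incomplete information. \emph{Econometrica} 80.
\item Fox, J. T., and N. Lazzati (2017). A note on identification of discrete choice models for bundles and binary games. \emph{Quantitative Economics} 8.
\item Grieco, P. L. E. (2014). Discrete games with flexible information structures: An application to local grocery markets. \emph{RAND Journal of Economics} 45.
\item Han, S., H. Kaido, and L. Magnolfi (2026). Testing information ordering for strategic agents. arXiv:2402.19425.
\item Hara, K., Y. Ito, and P. S. Koh (2025). Identification and estimation of dynamic games with unknown information structure. arXiv:2205.03706.
\item Horowitz, J. L., and S. Lee (2023). Inference in a class of optimization problems: Confidence regions and finite sample bounds on errors in coverage probabilities. \emph{Journal of Business \& Economic Statistics} 41.
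\item Hotz, V. J., and R. A. Miller (1993). Conditional choice probabilities and the estimation of dynamic models. \emph{Review of Economic Studies} 60.
\item Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.
\item Koh, P. S. (2023). Stable outcomes and information in games: An empirical framework. \emph{Journal of Econometrics} 237.
\item Liu, H., and Z. Lin (2026). What variation identifies payoffs in a dynamic game? arXiv:2609.14069.
\item Liu, N., Q. Vuong, and H. Xu (2017). Rationalization and identification of binary games with correlated types. \emph{Journal of Econometrics} 201.
\item Magnolfi, L., and C. Roncoroni (2023). Estimation of discrete games with weak assumptions on information. \emph{Review of Economic Studies} 90.
\item Milgrom, P. R., and R. J. Weber (1985). Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research} 10.
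\item Monderer, D., and L. S. Shapley (1996). Potential games. \emph{Games and Economic Behavior} 14.
\item Morris, S., D. Oyama, and S. Takahashi (2024). Implementation via information design in binary-action supermodular games. \emph{Econometrica} 92.
\item Navarro, S., and Y. Takahashi (2012). A semiparametric test of agent's information sets for games of incomplete information. SFB/TR 15 Discussion Paper 432.
\item Norets, A., and S. Takahashi (2013). On the surjectivity of the mapping between utilities and choice probabilities. \emph{Quantitative Economics} 4.
\item Pakes, A., M. Ostrovsky, and S. Berry (2007). Simple estimators for the parameters of discrete dynamic games (with entry/exit examples). \emph{RAND Journal of Economics} 38.
\item Pesendorfer, M., and P. Schmidt-Dengler (2008). Asymptotic least squares estimators for dynamic games. \emph{Review of Economic Studies} 75.
\item Radner, R. (1962). Team decision problems. \emph{Annals of Mathematical Statistics} 33.
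\item Ui, T. (2009). Bayesian potentials and information structures: Team decision problems revisited. \emph{International Journal of Economic Theory} 5.
\end{list}}

\end{document}
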